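\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[british]{babel}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\In}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the rainbow blow-up lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We give a short and self-contained proof of the rainbow blow-up lemma of Glock and Joos, in its full form with candidacy graphs, exceptional vertices and edge set colourings.
The ordinary blow-up lemma is not assumed, and we need neither a local lemma nor a concentration inequality nor a matching theorem.
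An extremal choice produces a spread distribution on partial rainbow embeddings, and a double count of switchings shows that these embeddings are in fact spanning.
The argument also applies to arbitrary $\mu n$-bounded systems of conflicts, which answers a question of Glock and Joos.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A copy of a graph $H$ in an edge-coloured graph $G$ is \emph{rainbow} if no colour is repeated on it, and the colouring is \emph{$k$-bounded} if no colour class has more than $k$ edges.
Suppose that both graphs have $n$ vertices, that $G$ is dense and that $H$ has bounded degree.
A recurring phenomenon is that, for small $\mu>0$, conditions which force a copy of $H$ also force a rainbow copy in every $\mu n$-bounded colouring.
For $G=K_n$, this was shown by Albert, Frieze and Reed~\cite{AFR} when $H$ is a Hamilton cycle, and by B\"ottcher, Kohayakawa and Procacci~\cite{BKP} for general~$H$.
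Under minimum degree conditions, Coulson and Perarnau~\cite{CP} treated perfect matchings in bipartite graphs, and Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} treated $F$-factors.

A general tool for such problems is the rainbow version, due to Glock and Joos~\cite{GJ}, of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}.
It has led to a rainbow bandwidth theorem~\cite{GJ} and to approximate rainbow decompositions~\cite{KKKO}.
The only proof of it known to us is the original one.
That proof follows the approach of R\"odl and Ruci\'nski~\cite{RR} to the blow-up lemma, and so relies on the Hajnal--Szemer\'edi theorem and the Four graphs lemma.
In addition, it shares out the colours among the embedding rounds by means of McDiarmid's inequality and the partial resampling algorithm of Harris and Srinivasan~\cite{HS}, and in each round it invokes a result from~\cite{CP} which rests on the lopsided local lemma.

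Here we give a proof which uses none of these results, nor any other embedding theorem.
Its only probabilistic tools are averaging and the union bound.

\subsection{Rainbow blow-up lemma}\label{subsec:statement}

A \emph{blow-up instance} consists of graphs $H$ and $G$, a graph $R$ on $[r]$, and partitions $V(H)=X_0\cup X_1\cup\dots\cup X_r$ and $V(G)=V_0\cup V_1\cup\dots\cup V_r$, subject to two requirements.
First, for $0\le i\le r$, the set $X_i$ is independent in $H$ and $|X_i|=|V_i|$.
Second, if $i,j\in[r]$ and $H$ has an edge between $X_i$ and $X_j$, then $ij\in E(R)$.
The vertices in $X_0\cup V_0$ are \emph{exceptional}, and the other parts are \emph{clusters}.

A bipartite graph with classes $U,W$ is \emph{lower $(\eps,d)$-super-regular} if every vertex is adjacent to at least a $(d-\eps)$-proportion of the opposite class, and any $U'\In U$ and $W'\In W$ with $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$ are joined by at least $(d-\eps)|U'||W'|$ edges.
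We use the same term for a blow-up instance in which $G[V_i,V_j]$ has this property for every $ij\in E(R)$.
The following is the basic case of the result we prove.

\begin{lemma}[Glock and Joos~\cite{GJ}, simplified]\label{lem:simple}
Let $1/n\ll\mu,\eps\ll d,1/\Delta$ and $\mu\ll1/r$.
Consider a lower $(\eps,d)$-super-regular blow-up instance without exceptional vertices in which $\Delta(H),\Delta(R)\le\Delta$ and all clusters have size $(1\pm\eps)n/r$.
Then every $\mu n$-bounded edge colouring of $G$ admits a rainbow embedding of $H$ which maps each $X_i$ onto~$V_i$.
\end{lemma}

The full statement is Lemma~\ref{lem:full}.
As in~\cite{GJ}, the constant $\eps$ is independent of~$r$.
Our proof gives somewhat more.
One hypothesis of the full statement turns out to be unnecessary, the colouring may be replaced by any $\mu n$-bounded system of conflicts, and the embedding can be drawn from a spread distribution (see Section~\ref{sec:apps}).

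\subsection{Related work}\label{subsec:related}

Blow-up lemmas are usually proved either by a random greedy algorithm, as in~\cite{ABHKP,KSS}, or one cluster at a time, as in~\cite{GJ,RR}.
Ehard, Glock and Joos~\cite{EGJ} took the second route to a rainbow blow-up lemma with an almost optimal bound on the colour classes.
Their result builds on~\cite{GJ} and requires each colour class to have bounded degree, so it does not contain Lemma~\ref{lem:simple}.
Nenadov and Pham~\cite{NP} took the first route to an uncoloured blow-up lemma with a vertex-spread distribution in the sense of~\cite{PSSS}; see also~\cite{ABKN}.
Recently, Aigner-Horev, Hefetz and Person~\cite{AHP} used the lopsided local lemma to construct spread measures on conflict-free Hamilton cycles.
In these three papers, spreadness is the outcome of a construction. In ours, it is the starting point.

Several of our ingredients are borrowed.
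Obtaining spreadness from an extremal choice is familiar from work on sunflowers~\cite{ALWZ} and on spread approximations~\cite{KZ}.
Comparing the numbers of matchings of consecutive sizes by means of short augmenting paths is a standard device in the approximation of permanents~\cite{JS}, and our way of discarding extensions which create a conflict is in the spirit of Rosenfeld's counting method~\cite{Ros}.
Our switchings are assembled from rotations of three pairs like those in~\cite{CP}.
Keeping all candidate sets large is the classical strategy of~\cite{CRST}.
Finally, the union bound over all large subsets of a cluster, and the idea of covering an awkward vertex of $G$ by a vertex of $H$ with no embedded vertices nearby, come from the random greedy proofs~\cite{ABHKP,KSS}.
What we add is the particular distribution of Lemma~\ref{lem:spread}, and the observation that it makes an embedding procedure unnecessary.

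\section{Proof overview}\label{sec:overview}

We regard a partial embedding as a matching between $V(H)$ and $V(G)$.
Let $\Omega$ be the family of partial rainbow embeddings which leave every vertex of $H$ many candidates, where occupied vertices of $G$ still count as candidates.
Suppose that the clusters have size about~$m$, and give $\psi\in\Omega$ the weight $(K/m)^{|\psi|}$ for a large constant~$K$.
For $S\In V(H)\cup V(G)$, let $Z(S)$ be the total weight of the members of $\Omega$ which cover~$S$.
We choose $S$ to maximise $4^{|S|}Z(S)$, and sample $\phi$ by weight among the members which cover~$S$.

Since $S$ cannot be improved by deleting vertices, $\phi$ is $O(K/m)$-spread.
Since it cannot be improved by adding a vertex, each vertex is either always covered, or is uncovered with probability at least~$3/4$.
It remains to exclude the second alternative.

To this end, we consider switchings which enlarge $\phi$ by one pair and rearrange boundedly many others.
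Such a switching multiplies the weight by $K/m$, which implies that a suitably random one produces a member of $\Omega$ with probability at most~$1/K$.
By spreadness, it is unlikely to repeat a colour, so the bound $2/K$ holds even if we ignore the colours.
This is the only point at which the colouring matters.

On the other hand, spreadness and a union bound show that the candidate sets of $\phi$ are well distributed within each cluster.
It follows first that few vertices are uncovered, and then that any given uncovered pair in corresponding clusters is absorbed by a positive proportion of the switchings.
This proportion depends only on $d$ and~$\Delta$, so we obtain a contradiction when $K$ is large.

\section{Notation}\label{sec:notation}

We write $N_G(v)$ for the neighbourhood of $v$ in $G$, $d_G(v)$ for its size, and $G[U,W]$ for the bipartite subgraph between $U$ and~$W$.
A statement made under the assumption $a\ll b$ holds whenever $a>0$ is small enough in terms of~$b$, and constants in longer hierarchies are chosen from right to left.

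An \emph{edge set colouring} of $G$ is a map $c\colon E(G)\to2^{\cC}$.
It is \emph{$(k,\Delta)$-bounded} if every colour lies in at most $k$ of the sets $c(e)$ and each of these sets has size at most~$\Delta$.
A subgraph is \emph{rainbow} if its edges have pairwise disjoint colour sets.
For $\alpha\in\cC$, let $d_G^\alpha(v)$ count the edges $e$ at $v$ with $\alpha\in c(e)$.

Matchings are sets of edges.
A random matching $\phi$ is \emph{$q$-spread} if $\prob{\psi\In\phi}\le q^{|\psi|}$ for every set $\psi$ of edges.

We use regularity only through the following fact, which is immediate from the definition.

\begin{fact}\label{fact:regular}
Let $\eps\le d/2$, and consider a lower $(\eps,d)$-super-regular graph with classes $U,W$.
If $W'\In W$ and $|W'|\ge\eps|W|$, then fewer than $\eps|U|$ vertices of $U$ have fewer than $d|W'|/2$ neighbours in~$W'$.
\end{fact}

\section{A spread distribution}\label{sec:spread}

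In this section, we construct the distribution on which the proof is based.
No structure is needed beyond closure under taking subsets.

\begin{lemma}\label{lem:spread}
Let $\lambda>0$, and let $\Omega$ be a non-empty family of matchings in a finite graph which is closed under taking subsets.
Then there are a vertex set $S$ and a random matching $\phi\in\Omega$ such that
\begin{enumerate}[label={\rm(S\arabic*)}]
\item $\phi$ always covers $S$, and among the $\psi\in\Omega$ which cover $S$, the probability $\prob{\phi=\psi}$ is proportional to $\lambda^{|\psi|}$;\label{S:law}
\item each vertex outside $S$ is covered by $\phi$ with probability at most $1/4$;\label{S:outside}
\item $\phi$ is $16\lambda$-spread.\label{S:spread}
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex set $S$, let $Z(S)$ be the sum of $\lambda^{|\psi|}$ over all $\psi\in\Omega$ which cover every vertex of~$S$.
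Choose $S$ to maximise $4^{|S|}Z(S)$.
As $Z(\emptyset)>0$, we have $Z(S)>0$, so \ref{S:law} defines a distribution.
A vertex $u\notin S$ is covered with probability $Z(S\cup\{u\})/Z(S)\le1/4$.

For \ref{S:spread}, we may assume that $\psi$ is a matching, with vertex set $V(\psi)$.
Deleting $\psi$ maps the members of $\Omega$ which contain $\psi$ and cover $S$ injectively to members of $\Omega$ which cover $S\sm V(\psi)$.
Hence, by the choice of~$S$,
\[
\prob{\psi\In\phi}\le\lambda^{|\psi|}\,\frac{Z(S\sm V(\psi))}{Z(S)}\le\lambda^{|\psi|}4^{2|\psi|}.\qedhere
\]
\end{proof}

\section{Proof of the rainbow blow-up lemma}\label{sec:main}

We begin with the remaining definitions from~\cite{GJ}.
\emph{Candidacy graphs} for a blow-up instance are bipartite graphs $A^i$ with classes $X_i,V_i$, one for each $i\in[r]$.
An instance with candidacy graphs is \emph{lower $(\eps,d)$-super-regular} if all $G[V_i,V_j]$ with $ij\in E(R)$ and all $A^i$ are.
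We write
\[
A:=A^1\cup\dots\cup A^r,\qquad X:=X_1\cup\dots\cup X_r,\qquad V:=V_1\cup\dots\cup V_r,
\]
and $V(x):=V_i$ for $x\in X_i$.
Given $c\colon E(G)\to2^{\cC}$, a bijection $\phi_0\colon X_0\to V_0$ is \emph{$h$-feasible} if
\begin{enumerate}[label={\rm(EXC\arabic*)},leftmargin=*]
\item $\phi_0(x_0)v\in E(G)$ whenever $x\in X$, $xv\in E(A)$ and $x_0\in N_H(x)\cap X_0$;\label{exc:edges}
\item $c(\phi_0(x_0)v)\cap c(\phi_0(x_0')v)=\emptyset$ whenever $x\in X$, $xv\in E(A)$ and $x_0,x_0'\in N_H(x)\cap X_0$ are distinct;\label{exc:rainbow}
\item $\sum_{x_0\in X_0}d_G^\alpha(\phi_0(x_0))\,d_H(x_0)\le h$ for every $\alpha\in\cC$.\label{exc:bounded}
\end{enumerate}

\begin{lemma}[Rainbow blow-up lemma, Glock and Joos~\cite{GJ}]\label{lem:full}
Let $1/n\ll\mu,\eps\ll d,1/\Delta$ and $\mu\ll1/r$.
Consider a lower $(\eps,d)$-super-regular blow-up instance with candidacy graphs such that
\begin{enumerate}[label={\rm(\roman*)}]
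\item $\Delta(R)\le\Delta$, and $d_H(x)\le\Delta$ for every $x\in X$;
\item $|V_i|=(1\pm\eps)n/r$ for every $i\in[r]$.
\end{enumerate}
If $c\colon E(G)\to2^{\cC}$ is $(\mu n,\Delta)$-bounded, then every $2\Delta\mu n$-feasible bijection $\phi_0\colon X_0\to V_0$ extends to a rainbow embedding of $H$ into $G$ which maps each $x\in X$ into $N_A(x)$.
\end{lemma}

In~\cite{GJ} it is also assumed that at most $(2\Delta)^{-4}|X_i|$ vertices of each cluster $X_i$ have an exceptional neighbour; we do not need this.
Lemma~\ref{lem:simple} follows by taking $X_0=\emptyset$ and complete candidacy graphs.

In Section~\ref{subsec:reduction}, we deduce Lemma~\ref{lem:full} from a statement without colours or exceptional vertices.
Sections~\ref{subsec:good} and~\ref{subsec:switchings} provide three lemmas, which we combine in Section~\ref{subsec:proof} to prove that statement.

\subsection{From colours to forbidden matchings}\label{subsec:reduction}

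An \emph{assignment} is a map $\psi$ with domain $\dom\psi\In X$ such that $\psi(x)\in V(x)$ for all $x\in\dom\psi$.
We identify it with the set of pairs $x\psi(x)$.
From now on, a \emph{matching} is an injective assignment.

\begin{lemma}\label{lem:forbidden}
Let $1/m,\eps\ll1/K\ll d,1/\Delta$ and $\eta\ll1/K,1/\ell$.
Consider a lower $(\eps,d)$-super-regular blow-up instance with candidacy graphs and without exceptional vertices, in which $\Delta(H),\Delta(R)\le\Delta$ and $m\le|V_i|\le2m$ for all $i\in[r]$.
Let $\cF$ be a family of non-empty matchings, each of size at most $\ell$, such that
\begin{equation}\label{eq:sparse}
\sum_{F\in\cF\colon F\text{ covers }u}m^{-|F|}\le\eta\qquad\text{for every }u\in X\cup V.
\end{equation}
Then there is a $(16K/m)$-spread random embedding $\phi\In E(A)$ of $H$ into $G$ which never contains a member of~$\cF$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
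Choose $K$ and $\eta$, depending only on $d$ and $\Delta$, with $\mu,\eps\ll\eta\ll1/K\ll d,1/\Delta$.
Let $m:=\min_{i\in[r]}|V_i|\ge n/(2r)$.
In this proof, implicit constants depend only on~$\Delta$.

A \emph{placement} is a pair $(e,P)$, where $e\in E(H)$ and $P\In E(A)$ is a matching with domain $e\sm X_0$ such that $P\cup\phi_0$ maps $e$ onto an edge $f$ of~$G$.
Its \emph{size} is $|P|\in\{1,2\}$, and it \emph{carries} the colours in~$c(f)$.
Let $\cF$ consist of all matchings of the form $P\cup P'$, where $(e,P)$ and $(e',P')$ are placements with $e\ne e'$ which carry a common colour.

Suppose that $\phi\In E(A)$ embeds $H[X]$ into $G[V]$ and contains no member of~$\cF$.
Then $\phi\cup\phi_0$ is an embedding of $H$ by~\ref{exc:edges}, and it is rainbow by the definition of~$\cF$.
By Lemma~\ref{lem:forbidden} with $\ell=4$, it thus suffices to verify~\eqref{eq:sparse}.
We use three counts, where $k\in\{1,2\}$.
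\begin{enumerate}[label={\rm(P\arabic*)}]
\item A given vertex of $X\cup V$ is covered by $O(n^k)$ placements of size $k$.\label{P:vertex}
\item A given colour is carried by $O(\mu n^k)$ placements of size $k$.\label{P:colour}
\item A given colour is carried by $O(\mu n)$ placements of size $2$ which contain a given pair $xv$.\label{P:pair}
\end{enumerate}
For \ref{P:vertex}, choose the pair $xv\in P$ covering the given vertex, then the edge $e$ at $x$, and then, if $k=2$, the image of the other end of~$e$.
For $k=1$, \ref{P:colour} follows from~\ref{exc:bounded}.
For $k=2$, there are at most $\mu n$ choices for $f$ and $O(n)$ for~$e$, and these determine $P$ up to two possibilities.
In \ref{P:pair}, there are at most $\mu n$ choices for $f$ and at most $\Delta$ for~$e$.

Fix $u\in X\cup V$.
We claim that for each $j\le4$, only $O(\mu n^j)$ members $F=P\cup P'$ of $\cF$ have size $j$ and cover~$u$.
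First consider those for which the two placements can be named so that $P$ covers $u$ and $P'\not\In P$.
Given $k=|P|$, there are $O(n^k)$ choices for $(e,P)$ by~\ref{P:vertex}, and at most $\Delta$ for the common colour.
There are then $O(\mu n^{j-k})$ choices for $(e',P')$, by \ref{P:colour} if $P\cap P'=\emptyset$ and by \ref{P:pair} otherwise.

For any other $F$, we may assume that $P$ covers $u$ and $P'\In P$.
Here $P'\neq P$: for size~$2$ this is because $e\ne e'$, and for size~$1$ it follows from~\ref{exc:rainbow}.
Moreover, $P'$ does not cover $u$, as we could otherwise exchange the names.
Hence $j=2$, and we can write $P'=\{yw\}$ and $P=\{yw,y'w'\}$ with $e=yy'$ and $u\in\{y',w'\}$.
If $u=y'$, then there are at most $\Delta$ choices for $y$, so $O(n)$ for $(e',P')$ by~\ref{P:vertex}, and then $O(\mu n)$ for $(e,P)$ by~\ref{P:pair}.
If $u=w'$, then there are $O(n)$ choices for $w$ and the common colour in $c(ww')$, then $O(\mu n)$ for $(e',P')$ by~\ref{P:colour}, and at most $\Delta$ for~$y'$.

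This proves the claim, so the sum in \eqref{eq:sparse} is $O(\mu r^4)$ and hence at most~$\eta$.
\end{proof}

\subsection{Good assignments}\label{subsec:good}

For the rest of Section~\ref{sec:main}, we work in the setting of Lemma~\ref{lem:forbidden}.
Choose $\rho$ with $1/K\ll\rho\ll d,1/\Delta$, and set
\[
\delta:=d/2,\qquad\gamma:=\delta^{\Delta+1}/4,\qquad D:=\Delta^2+1,\qquad\lambda:=K/m,\qquad q:=16K/m.
\]
For $x\in X$, let $L(x)$ be the set of vertices at distance at most $2$ from $x$ in~$H$.
For $i\in[r]$, let $J(i)$ be the set of vertices at distance at most $2$ from $i$ in~$R$.
Both sets have size at most~$D$, and if $x\in X_i$, then $L(x)\In\bigcup_{j\in J(i)}X_j$.

The \emph{candidate set} of $x\in X$ under an assignment $\psi$ is
\[
C_\psi(x):=N_A(x)\cap\bigcap_{y\in N_H(x)\cap\dom\psi}N_G(\psi(y)).
\]
It is defined whether or not $x\in\dom\psi$, and it may contain vertices used by~$\psi$.
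We call $\psi$ \emph{good} if
\begin{enumerate}[label={\rm(G\arabic*)}]
\item $\psi\In E(A)$, and $\psi$ maps every edge of $H[\dom\psi]$ to an edge of $G$;\label{G:hom}
\item $|C_{\psi|_T}(x)|\ge\delta^{|T|+1}|V(x)|$ for all $x\in X$ and all $T\In N_H(x)\cap\dom\psi$.\label{G:large}
\end{enumerate}
The empty assignment is good by the degree condition on~$A$, and subsets of good assignments are good.
Let $\Omega$ be the family of good matchings which contain no member of~$\cF$.
We apply Lemma~\ref{lem:spread} to $\Omega$ and $\lambda$, and \emph{fix the resulting set $S$ and $q$-spread random matching~$\phi$}.
Our task is to show that $\phi$ always covers~$X$.

Let $\psi$ be a good assignment.
For $x\in X$ and $v\in V(x)$, let $\psi[x\mapsto v]$ be obtained by sending $x$ to $v$, overwriting any previous image of~$x$.
Let
\[
B_\psi(x):=\{v\in V(x):\psi[x\mapsto v]\text{ is good}\}.
\]
Explicitly, $v\in B_\psi(x)$ if and only if $v\in C_\psi(x)$ and
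\begin{equation}\label{eq:B}
|N_G(v)\cap C_{\psi|_T}(y)|\ge\delta^{|T|+2}|V(y)|\quad\text{for all }y\in N_H(x)\text{ and }T\In(N_H(y)\cap\dom\psi)\sm\{x\}.
\end{equation}
By \ref{G:large} and Fact~\ref{fact:regular}, each of these at most $\Delta2^\Delta$ conditions excludes at most $2\eps m$ vertices~$v$.
Also $|C_\psi(x)|\ge4\gamma m$ by~\ref{G:large}.
Hence the following hold for good~$\psi$.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item $|C_\psi(x)\sm B_\psi(x)|\le\sqrt{\eps}m$, and so $|B_\psi(x)|\ge\gamma m$.\label{B:large}
\item $B_\psi(x)$ is determined by the restriction of $\psi$ to $L(x)$.\label{B:local}
\end{enumerate}

For $j\in[r]$, we call a good matching $\psi$ \emph{$j$-dense} if for all $Y\In X_j$ and $U\In V_j$ with $|Y|,|U|\ge\rho m$, there are at least $\gamma|Y||U|$ pairs $(x,v)\in Y\times U$ with $v\in B_\psi(x)$.
This property is a consequence of spreadness.

\begin{lemma}\label{lem:dense}
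For each $j\in[r]$, the matching $\phi$ is $j$-dense with probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
Fix $U\In V_j$ with $|U|\ge\rho m$, and call $x\in X_j$ \emph{poor} if $|C_\phi(x)\cap U|<4\gamma|U|$.
If $x$ is not poor, then $|B_\phi(x)\cap U|\ge2\gamma|U|$ by~\ref{B:large}.
So if fewer than $\rho m/2$ vertices are poor, the required bound holds for $U$ and every~$Y$.

By Fact~\ref{fact:regular}, the set $X':=\{x\in X_j:|N_A(x)\cap U|\ge\delta|U|\}$ contains all but at most $2\eps m$ vertices of~$X_j$.
A \emph{witness} for $x\in X'$ is an assignment $\psi$ with $\dom\psi\In N_H(x)$ which is inclusion-minimal subject to
\[
|C_\psi(x)\cap U|<\delta^{|\psi|+1}|U|.
\]
Witnesses are non-empty, and if $x\in X'$ is poor, then $\phi$ contains a witness for~$x$.

To count the witnesses $\psi$ with a given domain $T$, fix $y\in T$ and first choose the restriction $\psi'$ to $T\sm\{y\}$.
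By minimality, $W:=C_{\psi'}(x)\cap U$ has size at least $\delta^{|T|}|U|\ge\eps|V_j|$, and $\psi(y)$ has fewer than $\delta|W|$ neighbours in~$W$.
Fact~\ref{fact:regular} leaves at most $2\eps m$ choices for $\psi(y)$.
Thus at most $\eps(2m)^{|T|}$ witnesses for $x$ have domain~$T$, and
\begin{equation}\label{eq:witnesses}
\sum_{\psi\text{ witness for }x}q^{|\psi|}\le\eps(1+32K)^\Delta\le\sqrt{\eps}.
\end{equation}

If at least $\rho m/2$ vertices are poor, we can greedily pick $k:=\lceil\rho m/(4D)\rceil$ poor vertices in $X'$ with pairwise disjoint neighbourhoods in~$H$.
Witnesses for such vertices are disjoint.
So by \ref{S:spread} and \eqref{eq:witnesses}, any fixed $k$ vertices of $X'$ with disjoint neighbourhoods are all poor with probability at most $\eps^{k/2}$.
There are at most $4^m$ choices for this set of vertices and at most $4^m$ for~$U$, and $16^m\eps^{k/2}\le2^{-m}$ since $\eps\ll\rho,1/\Delta$.
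\end{proof}

\subsection{Switchings}\label{subsec:switchings}

Let $i\in[r]$ and $v\in V_i$.
A \emph{switching at $v$} is a triple $s=(x,v,\pi)$, where $x\in X_i$ and $\pi$ is a permutation of $X$ which preserves each cluster and moves at most $4D$ vertices.
Its \emph{root} is $\pi^{-1}(x)$.
We say that $s$ \emph{augments} a good matching $\psi$ if $\psi$ covers neither $x$ nor~$v$, the matching $\psi\cup\{xv\}$ covers all vertices moved by~$\pi$, and
\[
\psi^s:=(\psi\cup\{xv\})\circ\pi
\]
is good.
In this case, $\psi^s$ is a matching which covers the same vertices as $\psi\cup\{xv\}$ and sends the root to~$v$.
Note that $\psi^s$ is allowed to contain members of~$\cF$.

We now bound the probability of an augmentation from above and from below.

\begin{lemma}\label{lem:upper}
Let $i\in[r]$ and $v\in V_i$, and let $s$ be a random switching at $v$, independent of $\phi$, whose root is uniformly distributed in~$X_i$.
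Then $\prob{s\text{ augments }\phi}\le2/K$.
\end{lemma}

\begin{proof}
First fix $s=(x,v,\pi)$, with root~$y$.
The map $\psi\mapsto\psi^s$ is injective on the matchings augmented by~$s$.
It increases the size by one, it preserves the property of covering~$S$, and all its values contain~$yv$.
Hence \ref{S:law} gives
\[
\prob{s\text{ augments }\phi\text{ and }\phi^s\in\Omega}\le\lambda^{-1}\prob{yv\in\phi}.
\]

If $s$ augments $\phi$ but $\phi^s\notin\Omega$, then $\phi^s$ contains some $F\in\cF$.
Thus the matching $F':=\{\pi(z)w:zw\in F\}$, which is determined by $F$ and $s$, lies in $\phi\cup\{xv\}$.
If $yv\in F$, this has probability at most $q^{|F|-1}$ by~\ref{S:spread}.
If $yv\notin F$, then $F'\In\phi$, which has probability at most $q^{|F|}$.
In the latter case, $F$ must cover a vertex moved by~$\pi$, because otherwise $F=F'\In\phi$, whereas $\phi\in\Omega$.
Applying \eqref{eq:sparse} to the moved vertices, we obtain
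\[
\prob{s\text{ augments }\phi}\le\lambda^{-1}\prob{yv\in\phi}+\sum_{F\in\cF\colon yv\in F}q^{|F|-1}+4D(16K)^\ell\eta.
\]
Now average over~$s$.
Each $y\in X_i$ is the root with probability at most $1/m$, and $\sum_y\prob{yv\in\phi}\le1$.
Using \eqref{eq:sparse} for~$v$, we see that the average is at most $1/K+(4D+1)(16K)^\ell\eta\le2/K$.
\end{proof}

Call a good matching \emph{$j$-typical} if it is $j$-dense and leaves fewer than $\rho m$ vertices of $X_j$ uncovered (and hence fewer than $\rho m$ vertices of~$V_j$).

\begin{lemma}\label{lem:lower}
Let $i\in[r]$, $x\in X_i$ and $v\in V_i$.
There is a random switching $s$ at~$v$, with root uniformly distributed in~$X_i$, which has the following property.
If $\psi$ is any good matching which covers neither $x$ nor $v$ and is $j$-typical for all $j\in J(i)$, then $\prob{s\text{ augments }\psi}\ge\rho$.
\end{lemma}

The difficulty is that $v$ need not be a candidate for any vertex under~$\psi$.
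We therefore clear the set $L(y)$ around a random vertex $y$, send $y$ to~$v$, and then insert $x$ and the other cleared vertices one at a time, each with the help of two further vertices.

\begin{proof}
Choose $y\in X_i$ uniformly at random, and write $L(y)=\{z_1,\dots,z_k\}$ with $z_1=y$ and $k\le D$.
For each $t\in[k]$, choose $a_t$ and $b_t$ uniformly from the cluster of~$z_t$, all independently.
If $x$ and the vertices $z_t,a_t,b_t$ with $t\in[k]$ are all distinct, let $\pi$ be the product of cycles
\[
\pi:=(y\ x\ a_1\ b_1)(z_2\ a_2\ b_2)\cdots(z_k\ a_k\ b_k).
\]
Otherwise, let $\pi$ be the transposition of $x$ and $y$, or the identity if $x=y$.
In each case, $s:=(x,v,\pi)$ is a switching with root~$y$.

Fix $\psi$ as in the statement.
Put $x_1:=x$, and $x_t:=z_t$ for $t\ge2$.
If the above vertices are distinct and $\psi$ covers all of them except $x$, then $\psi^s$ arises from $\psi$ by sending $y$ to $v$ and, for each $t\in[k]$,
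\begin{equation}\label{eq:rotation}
x_t\mapsto\psi(a_t),\qquad a_t\mapsto\psi(b_t),\qquad b_t\mapsto\psi(z_t).
\end{equation}

\step{1}{Choosing the root}

Let $j\in J(i)$.
Call $w\in V_j$ \emph{flexible} if $w\in B_\psi(b)$ for at least $\gamma m$ vertices $b\in X_j$.
Applying $j$-denseness with $Y=X_j$ shows that fewer than $\rho m$ vertices of $V_j$ are not flexible.
Call $z\in X_j$ an \emph{obstacle} if
\begin{itemize}
\item $z\notin\dom\psi$, or
\item $\psi(z)$ is not flexible, or
\item $ij\in E(R)$ and $|N_A(z)\cap N_G(v)|<\delta^2|V_j|$.
\end{itemize}
If $ij\in E(R)$, then $|N_G(v)\cap V_j|\ge\delta|V_j|$, so by Fact~\ref{fact:regular} for $A^j$, the last alternative applies to at most $2\eps m$ vertices of~$X_j$.
Altogether, there are at most $3D\rho m$ obstacles.

Call $y$ \emph{suitable} if $yv\in E(A)$ and $L(y)$ contains no obstacle.
Each obstacle lies in $L(y)$ for at most $D$ vertices~$y$, so $y$ is suitable with probability at least $\delta-3D^2\rho\ge\delta/2$.
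Fix a suitable~$y$.
As $x$ is an obstacle, $x\notin L(y)$.
Let $\psi'$ be the restriction of $\psi$ to $X\sm L(y)$.
Then $C_{\psi'}(y)=N_A(y)$, and the conditions \eqref{eq:B} for $v\in B_{\psi'}(y)$ involve only $T=\emptyset$.
They hold because no neighbour of $y$ is an obstacle.
Hence $\theta_0:=\psi'[y\mapsto v]$ is good.

\step{2}{Inserting $x_1,\dots,x_k$}

We reveal the pairs $(a_t,b_t)$ in turn, and obtain $\theta_t$ from $\theta_{t-1}$ by making the three changes in \eqref{eq:rotation} from left to right.
Let $W_t:=\{x\}\cup L(y)\cup\{a_1,b_1,\dots,a_t,b_t\}$, so that $\theta_t$ and $\psi$ have the same restriction to $X\sm W_t$.
Suppose that $\theta_{t-1}$ is good.
We say that $(a_t,b_t)$ \emph{succeeds} if
\begin{enumerate}[label={\rm(\alph*)}]
\item $a_t,b_t\in\dom\psi$, $\psi(a_t)\in B_{\theta_{t-1}}(x_t)$, $\psi(b_t)\in B_\psi(a_t)$ and $\psi(z_t)\in B_\psi(b_t)$;\label{succ:edges}
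\item $a_t$ and $b_t$ have distance at least $3$ in $H$ from each other and from $W_{t-1}$.\label{succ:far}
\end{enumerate}
In this case, each of the three changes keeps the assignment good.
For the first, this is part of~\ref{succ:edges}.
When $a_t$ is moved, the current assignment agrees with $\psi$ on $L(a_t)$ by~\ref{succ:far}, so we can combine \ref{succ:edges} with~\ref{B:local}.
The same applies to~$b_t$.

Let $X_j$ be the cluster containing $x_t$ and $z_t$, and put
\[
Y:=\psi^{-1}\big(B_{\theta_{t-1}}(x_t)\big),\qquad U:=\{\psi(b):b\in X_j\cap\dom\psi,\ \psi(z_t)\in B_\psi(b)\}.
\]
By \ref{B:large}, the flexibility of $\psi(z_t)$ and the $j$-typicality of $\psi$, both sets have size at least $(\gamma-\rho)m\ge\gamma m/2\ge\rho m$.
Condition~\ref{succ:edges} says precisely that $a_t\in Y$ and $\psi(b_t)\in U\cap B_\psi(a_t)$.
As $\psi$ is $j$-dense, it holds for at least $\gamma^3m^2/4$ of the at most $4m^2$ possible pairs.
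At most $18D^2m$ pairs violate~\ref{succ:far}, since $|W_{t-1}|\le4D$.
So $(a_t,b_t)$ succeeds with conditional probability at least $\gamma^3/20$.

Consequently, with probability at least $(\delta/2)(\gamma^3/20)^D\ge\rho$, the root is suitable and all $k$ pairs succeed.
Then $x$ and the vertices $z_t,a_t,b_t$ are distinct, $\psi$ covers all of them except~$x$, and $\psi^s=\theta_k$ is good.
Thus $s$ augments~$\psi$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:forbidden}}\label{subsec:proof}

We apply Lemma~\ref{lem:upper} twice, first to show that $\phi$ is likely to be almost spanning, and then to show that it is spanning.

\begin{proof}[Proof of Lemma~\ref{lem:forbidden}]
Let $j\in[r]$.
Choose $x\in X_j$ and $v\in V_j$ uniformly at random, independently of each other and of~$\phi$.
Conditioning on $v$, we see from Lemma~\ref{lem:upper} that $(x,v,\mathrm{id})$ augments $\phi$ with probability at most~$2/K$.
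If a good matching is $j$-dense but not $j$-typical, then it leaves at least $\rho m$ vertices uncovered in each of $X_j$ and $V_j$, so it is augmented by at least $\gamma\rho^2m^2$ of these at most $4m^2$ switchings.
Together with Lemma~\ref{lem:dense}, this yields
\begin{equation}\label{eq:typical}
\prob{\phi\text{ is not $j$-typical}}\le2^{-m}+\frac{8}{\gamma\rho^2K}\le\frac1{4D}.
\end{equation}

Suppose now that some outcome of $\phi$ leaves a vertex $x\in X_i$ uncovered.
It then also leaves some $v\in V_i$ uncovered, and $x,v\notin S$ by~\ref{S:law}.
By \ref{S:outside} and \eqref{eq:typical}, with probability at least $1/4$, the matching $\phi$ covers neither $x$ nor $v$ and is $j$-typical for all $j\in J(i)$.
Let $s$ be the random switching from Lemma~\ref{lem:lower}, drawn independently of~$\phi$.
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\rho/4\le\prob{s\text{ augments }\phi}\le2/K,
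\]
which contradicts $1/K\ll\rho$.

Hence $\phi$ always covers~$X$.
By~\ref{G:hom}, it is an embedding of $H$ into $G$ with $\phi\In E(A)$.
It contains no member of $\cF$ as it belongs to $\Omega$, and it is $(16K/m)$-spread by~\ref{S:spread}.
\end{proof}

\section{Applications}\label{sec:apps}

Since we have proved the full statement, the applications in~\cite{GJ} can use Lemma~\ref{lem:full} as it stands.
We record two further consequences of Lemma~\ref{lem:forbidden}.

\subsection{Arbitrary systems of conflicts}

A \emph{$k$-bounded system of conflicts} in $G$ is a set of unordered pairs of edges, called \emph{conflicts}, such that each edge belongs to at most $k$ of them.
Glock and Joos~\cite[Section~7]{GJ} asked whether there is a blow-up lemma for all $\mu n$-bounded systems of conflicts, pointing out that their colour splitting does not seem to extend that far.
The answer is positive.

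\begin{cor}\label{cor:conflicts}
Consider constants and a blow-up instance as in Lemma~\ref{lem:full}, with $X_0=\emptyset$.
For every $\mu n$-bounded system of conflicts in $G$, there is an embedding $\phi\In E(A)$ of $H$ into $G$ whose image contains no conflict.
\end{cor}

\begin{proof}
Define $K,\eta,m$ and placements as in the proof of Lemma~\ref{lem:full}; all placements now have size~$2$.
Let $\cF$ consist of the matchings $P\cup P'$ for which the images of the placements $(e,P)$ and $(e',P')$ form a conflict.
Note that $P\neq P'$ here.
A given vertex is covered by $O(n^2)$ placements $(e,P)$.
For each of them, there are at most $\mu n$ choices for the image of~$e'$.
There are then $O(n)$ choices for $(e',P')$, of which $O(1)$ satisfy $P\cap P'\ne\emptyset$.
So each vertex is covered by $O(\mu n^4)$ members of $\cF$ of size $4$ and by $O(\mu n^3)$ of size~$3$, and there are no others.
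Thus \eqref{eq:sparse} holds and Lemma~\ref{lem:forbidden} applies.
\end{proof}

\subsection{Spread rainbow embeddings}

With $\cF=\emptyset$, Lemma~\ref{lem:forbidden} is a spread blow-up lemma of the kind proved by Nenadov and Pham~\cite{NP}.
In the coloured setting, we obtain the following.

\begin{cor}\label{cor:spread}
In Lemma~\ref{lem:full} and in Corollary~\ref{cor:conflicts}, the embedding can be chosen at random so that its restriction to $X$ is $(K'r/n)$-spread, where $K'$ depends only on $d$ and~$\Delta$.
In particular, there are at least $(n/(K'r))^{|X|}$ such embeddings.
\end{cor}

\begin{proof}
In both proofs, Lemma~\ref{lem:forbidden} is applied with $m\ge n/(2r)$, so we may take $K':=32K$.
Each individual embedding then has probability at most $(K'r/n)^{|X|}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We close with three comments on the scope of the argument.

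\begin{itemize}
\item The constants in Lemma~\ref{lem:forbidden} do not depend on $r$, because each switching involves at most $\Delta^2+1$ clusters of~$H$.
The condition $\mu\ll1/r$ in Lemma~\ref{lem:full} serves only to compare $n$ with the cluster size.

\item The set $S$ is found by maximising a partition function, so our proof does not by itself provide an efficient algorithm.
It would be interesting to know whether a random walk along the switchings of Section~\ref{subsec:switchings} does.

\item As in~\cite{GJ}, the constant $\mu$ is very small.
In particular, we do not recover the almost optimal bound of~\cite{EGJ} for locally bounded colourings.
\end{itemize}

\end{document}
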